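# The Hurlbert–Kamat theorem by one dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurlbert and Kamat proved that a chordal graph with an isolated vertex has the Erdős–Ko–Rado property for independent $r$-sets, provided every maximal independent set has at least $2r$ vertices. We give a half-page proof that uses no induction, no compression and no earlier theorem, not even the Erdős–Ko–Rado theorem. It does not use chordality either. Together with a short analysis of equality, it establishes the Holroyd–Talbot conjecture for every graph with an isolated vertex.

## 1. Introduction

Let $G$ be a finite graph and $r\ge 1$. Write $\mathcal I^r(G)$ for the family of independent $r$-sets of $G$. The *star* $\mathcal I^r_v(G)$ consists of those that contain the vertex $v$. A family is *intersecting* if every two of its members meet.

The graph $G$ is *$r$-EKR* if some star is a largest intersecting subfamily of $\mathcal I^r(G)$. It is *strictly $r$-EKR* if every largest intersecting subfamily is a star. Let $\mu(G)$ be the smallest size of a maximal independent set.

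Holroyd and Talbot [10] conjectured that $G$ is $r$-EKR when $\mu(G)\ge 2r$, and strictly so when $\mu(G)>2r$. For edgeless graphs this is the Erdős–Ko–Rado theorem [7]. The main theorem of Hurlbert and Kamat is the following case.

**Theorem (Hurlbert–Kamat [12]).** *If $G$ is a disjoint union of chordal graphs, at least one of which is a single vertex, and $\mu(G)\ge 2r$, then $G$ is $r$-EKR.*

### Previous work

This theorem followed results of Borg and Holroyd [3] on several classes of graphs with an isolated vertex. I know of two proofs of it, both described in the survey [11].

- The original proof [12] is the simpler one. It takes a simplicial vertex from Dirac's theorem [6] and compresses the family along an edge at that vertex. It then splits the result into two intersecting families in smaller graphs, bounds $\mu$ for both graphs, and applies induction. The base case is the Erdős–Ko–Rado theorem.
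- Woodroofe [15] used exterior algebraic shifting to extend the theorem to sequentially Cohen–Macaulay graphs with an isolated vertex, and more generally to near-cones of large enough depth. This proof also relies on the Erdős–Ko–Rado theorem.

Bulavka and Woodroofe [4] proved the strict version under a depth hypothesis, which covers the chordal case. They combine algebraic and combinatorial shifting.

For arbitrary graphs, and indeed arbitrary simplicial complexes, Borg [2] proved the conjectured bound when $\mu$ is at least of order $r^3$. Kupavskii [13] proved it when $\mu\ge Cr\log r$ for a large constant $C$. The non-uniform analogue, Chvátal's conjecture, was recently proved by Chang, Liu and Liu [5]. It is not used here.

### What is new

**Theorem 1.** *Let $G$ be any graph with an isolated vertex $x$, and suppose $\mu(G)\ge 2r$. Then every intersecting family $\mathcal A\subseteq\mathcal I^r(G)$ satisfies $|\mathcal A|\le|\mathcal I^r_x(G)|$.*

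Theorem 1 contains the Hurlbert–Kamat theorem at full strength, and Section 2 is its entire proof. That proof replaces Dirac's theorem, the compression, the estimates on $\mu$, the induction and the Erdős–Ko–Rado theorem by an upper and a lower bound on the dimension of one vector space. The Erdős–Ko–Rado theorem itself comes out as a special case.

The same count identifies the extremal families.

**Theorem 2.** *In Theorem 1, if $\mu(G)>2r$ and $|\mathcal A|=|\mathcal I^r_x(G)|$, then $\mathcal A$ is a star.*

To my knowledge, both theorems are new for general graphs with an isolated vertex. Section 3 proves Theorem 2, and Section 4 extends both theorems to all near-cones. Neither section is needed for the Hurlbert–Kamat theorem.

### Sources of the ideas

The opening reduction is the one in Frankl and Füredi's proof of the Erdős–Ko–Rado theorem [8]. A polynomial proof of that theorem was given earlier by Füredi, Hwang and Weichsel [9]. The use of multiples of $|X|-r$ comes from Alon, Babai and Suzuki [1]. Lowering degrees by means of a vanishing product is familiar from algebraic proofs of the Sauer–Shelah lemma, such as [14].

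The new ingredient is the domain $\Omega$ on which the polynomials are evaluated, which depends on both $G$ and $\mathcal A$. We never compute the dimensions of the resulting spaces, since only the difference of two of them matters.

## 2. Proof of Theorem 1

We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$.

Let $\mathcal B$ consist of the members of $\mathcal A$ that avoid $x$. Let $\mathcal N$ consist of the independent $(r-1)$-sets of $G-x$ that are disjoint from some member of $\mathcal B$. For each $S\in\mathcal N$, the set $S+x$ lies in the star at $x$ but not in $\mathcal A$. Hence
$$|\mathcal A|\le|\mathcal I^r_x(G)|-|\mathcal N|+|\mathcal B|,\tag{1}$$
and it suffices to prove that $|\mathcal B|\le|\mathcal N|$.

Put
$$\Omega=\{X : X\text{ is independent in }G-x\text{ and contains a member of }\mathcal B\}.$$
For each vertex $v\ne x$, define $z_v:\Omega\to\mathbb R$ by $z_v(X)=1$ if $v\in X$ and $z_v(X)=0$ otherwise. Let $z_S=\prod_{v\in S}z_v$. Let $P_k$ be the span of the functions $z_S$ with $|S|\le k$, so that $P_{-1}=0$. We need two observations.

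**(a)** *If $S$ meets every member of $\mathcal B$, then $z_S\in P_{|S|-1}$.*

Indeed, $S$ meets every $X\in\Omega$, so $\prod_{v\in S}(1-z_v)=0$. Expand the product.

**(b)** *If $Y\subseteq Z$ are in $\Omega$, $|Z\setminus Y|=r-1$ and $q\in P_{r-2}$, then $\sum_{Y\subseteq X\subseteq Z}(-1)^{|X|}q(X)=0$.*

It is enough to take $q=z_S$ with $|S|\le r-2$. Some vertex of $Z\setminus Y$ lies outside $S$, and adding or removing that vertex cancels the terms in pairs.

**Upper bound.** Let $S$ be an $(r-1)$-set of vertices of $G-x$ that is not in $\mathcal N$. Either $S$ is not independent, and then $z_S=0$, or $S$ meets every member of $\mathcal B$, and then $z_S\in P_{r-2}$ by (a). Therefore
$$\dim P_{r-1}\le\dim P_{r-2}+|\mathcal N|.\tag{2}$$

**Lower bound.** For $q\in P_{r-2}$ and $c\in\mathbb R^{\mathcal B}$, define a function $\Phi(q,c)$ on $\Omega$ by
$$\Phi(q,c)(X)=(|X|-r)\,q(X)+\sum_{B\in\mathcal B}c_B\,z_B(X).$$
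The first term lies in $P_{r-1}$ because $|X|=\sum_v z_v(X)$. The second lies in $P_{r-1}$ by (a), because $\mathcal B$ is intersecting. We show that the linear map $\Phi$ is injective.

Suppose that $\Phi(q,c)=0$. Evaluating at $X=B$ gives $c_B=0$ for every $B\in\mathcal B$. It follows that $q(X)=0$ whenever $|X|>r$.

The remaining points of $\Omega$ are the sets $B\in\mathcal B$. Since $\mu(G)\ge2r$, each such $B$ lies in an independent $(2r-1)$-set $Z$ of $G-x$. Apply (b) with $Y=B$. All terms with $X\ne B$ vanish, so $q(B)=0$ too. Thus $\Phi$ is injective, and
$$\dim P_{r-1}\ge\dim P_{r-2}+|\mathcal B|.\tag{3}$$

Comparing (2) and (3) gives $|\mathcal B|\le|\mathcal N|$. ∎

## 3. Proof of Theorem 2

Keep the notation of Section 2. The theorem is clear if $r=1$ or $\mathcal B=\emptyset$, so assume that $r\ge2$ and $\mathcal B\neq\emptyset$.

By (1) we have $|\mathcal B|\ge|\mathcal N|$. So (2) and (3) are equalities, and $\Phi$ maps onto $P_{r-1}$. For each $(r-1)$-set $S$ of vertices of $G-x$, we can therefore write $z_S=\Phi(q_S,c)$ for some $q_S\in P_{r-2}$ and some $c$. Evaluating at $B\in\mathcal B$ gives $c_B=z_S(B)$. Hence, for all $X\in\Omega$,
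$$(|X|-r)\,q_S(X)=z_S(X)-|\{D\in\mathcal B: S\subseteq D\subseteq X\}|.\tag{4}$$

Since $\mu(G)>2r$, we may fix an independent $2r$-set $F$ of $G-x$ that contains a member of $\mathcal B$.

**Claim.** *Let $B\in\mathcal B$ with $B\subseteq F$, and put $C=F\setminus B$. There is a vertex $w(B)\in B$ such that, for all $j\in C$ and $v\in B$,*
$$C-j+v\in\mathcal B\iff v=w(B).$$

*Proof.* Take distinct $i,j\in C$ and put $T=C-i-j$. Let $S$ be any $(r-1)$-set with $T\subseteq S\subseteq F$. By (4), $q_S(X)=0$ whenever $|X|>r$ and $T\not\subseteq X$.

Apply (b) to $q_S$ with $Y=B+i$ and $Z=F$. Only the terms $X=F-j$ and $X=F$ can be nonzero, so $q_S(F-j)=q_S(F)$. By symmetry, $q_S(F-i)=q_S(F)$. Thus the right side of (4) takes the same value at $F-i$ and at $F-j$. We use this for two choices of $S$.

First take $S=C-j$. The value at $F-i$ is $0$, since $i\in S$. The value at $F-j$ is $1-|\{v\in B:C-j+v\in\mathcal B\}|$. So exactly one vertex $w_j\in B$ satisfies $C-j+w_j\in\mathcal B$. This defines $w_j$ for every $j\in C$.

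Next take $S=T+w_j$. Now $z_S(F-i)=z_S(F-j)=1$, so $F-i$ and $F-j$ contain equally many members of $\mathcal B$ that contain $S$. The only $r$-set containing $S$ that lies in $F-j$ but not in $F-i$ is $S+i$, and the only one that lies in $F-i$ but not in $F-j$ is $S+j$. Since $S+i=C-j+w_j$ is in $\mathcal B$, so is $S+j=C-i+w_j$. Hence $w_i=w_j$, and this common vertex is $w(B)$. ∎

Fix $B$ and $C$ as in the Claim, and let $w=w(B)$. For any $j\in C$, the set $B'=C-j+w$ belongs to $\mathcal B$. Moreover $w(B')=w$, because $(F\setminus B')-j+w=B\in\mathcal B$.

Repeat this step from $B'$, removing any $b\in B-w$ from $F\setminus B'$. We find that
$$B''=(F\setminus B')-b+w=B-b+j$$
belongs to $\mathcal B$ and has $w(B'')=w$. Such exchanges lead from $B$ to every $r$-subset of $F$ containing $w$, so all these subsets belong to $\mathcal B$.

An $r$-set that avoids $w$ also avoids at least $r-1$ vertices of $F-w$, so it is disjoint from one of these subsets. Therefore $\mathcal A\subseteq\mathcal I^r_w(G)$. By Theorem 1, $\mathcal A$ is a largest intersecting family, so $\mathcal A=\mathcal I^r_w(G)$. ∎

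## 4. Near-cones

A *simplicial complex* $\Delta$ is a finite family of sets, called *faces*, that is closed under taking subsets. Let $\mu(\Delta)$ be the smallest size of a maximal face. Borg [2] extended the Holroyd–Talbot conjecture to all simplicial complexes.

The complex $\Delta$ is a *near-cone with apex $x$* if $X-v+x\in\Delta$ whenever $v\in X\in\Delta$. The following result removes the depth hypothesis from the near-cone theorems of Woodroofe [15] and of Bulavka and Woodroofe [4].

**Theorem 3.** *Let $\Delta$ be a near-cone with apex $x$ and $\mu(\Delta)\ge2r$. Then the $r$-element faces containing $x$ form a largest intersecting family of $r$-element faces. If $\mu(\Delta)>2r$, then every largest such family consists of all the $r$-element faces containing some vertex.*

*Proof.* Let $L=\{X:x\notin X,\ X+x\in\Delta\}$. In Sections 2 and 3, replace the independent sets of $G$ by the faces of $\Delta$, and those of $G-x$ by the members of $L$. The proofs use only three facts:

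1. $L$ is closed under taking subsets.
2. $S+x$ is a face for every $S\in L$.
3. Every $r$-element face $B$ avoiding $x$ lies in a member of $L$ of size at least $\mu(\Delta)-1$.

The first two are immediate. For the third, take a maximal face $M\supseteq B$. If $x\in M$, use $M-x$. Otherwise choose $v\in M\setminus B$, which exists because $|M|\ge 2r>r$, and use $M-v$. This set lies in $L$ by the near-cone property. ∎

These arguments need an apex. They do not settle the Holroyd–Talbot conjecture for graphs without an isolated vertex.

## References

1. N. Alon, L. Babai and H. Suzuki, Multilinear polynomials and Frankl–Ray-Chaudhuri–Wilson type intersection theorems, *J. Combin. Theory Ser. A* 58 (1991), 165–180.
2. P. Borg, Extremal $t$-intersecting sub-families of hereditary families, *J. London Math. Soc.* 79 (2009), 167–185.
3. P. Borg and F. Holroyd, The Erdős–Ko–Rado properties of various graphs containing singletons, *Discrete Math.* 309 (2009), 2877–2885.
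4. D. Bulavka and R. Woodroofe, Strict Erdős–Ko–Rado theorems for simplicial complexes, arXiv:2503.15608.
5. F. Chang, H. Liu and M. Liu, A proof of Chvátal's conjecture via a sharp correlation inequality, arXiv:2609.19123.
6. G. A. Dirac, On rigid circuit graphs, *Abh. Math. Sem. Univ. Hamburg* 25 (1961), 71–76.
7. P. Erdős, C. Ko and R. Rado, Intersection theorems for systems of finite sets, *Quart. J. Math. Oxford* (2) 12 (1961), 313–320.
8. P. Frankl and Z. Füredi, A new short proof of the EKR theorem, *J. Combin. Theory Ser. A* 119 (2012), 1388–1390.
9. Z. Füredi, K.-W. Hwang and P. M. Weichsel, A proof and generalizations of the Erdős–Ko–Rado theorem using the method of linearly independent polynomials, in *Topics in Discrete Mathematics*, Springer, 2006, 215–224.
10. F. Holroyd and J. Talbot, Graphs with the Erdős–Ko–Rado property, *Discrete Math.* 293 (2005), 165–176.
11. G. Hurlbert, A survey of the Holroyd–Talbot conjecture, arXiv:2501.16144.
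12. G. Hurlbert and V. Kamat, Erdős–Ko–Rado theorems for chordal and bipartite graphs, arXiv:0903.4203. Journal version: Erdős–Ko–Rado theorems for chordal graphs and trees, *J. Combin. Theory Ser. A* 118 (2011), 829–841.
13. A. Kupavskii, Intersection theorems for uniform subfamilies of hereditary families, arXiv:2311.02246.
14. R. Smolensky, Well-known bound for the VC-dimension made easy, *Comput. Complexity* 6 (1997), 299–300.
15. R. Woodroofe, Erdős–Ko–Rado theorems for simplicial complexes, *J. Combin. Theory Ser. A* 118 (2011), 1218–1227.
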